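\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\Maker}{\textsc{Maker}}
\newcommand{\Breaker}{\textsc{Breaker}}
\newcommand{\ex}{\operatorname{ex}}

\title{The Critical Component Game on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hod and Naor proved that in the $(1:d-2)$ Maker--Breaker game on a
$d$-regular graph with $n$ vertices, \Breaker{} can restrict every
component of \Maker{} to $O(d^{2}+d\log n/\log\log d)$ vertices. We show
that the optimal bound, up to an absolute constant and for all $n>d\ge3$, is
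\[
\frac{d}{\log d}\,\log\left(1+\frac{\sqrt{n}\log d}{d}\right).
\]
This has order $d\log n/\log d$ for sparse graphs and order $\sqrt n$ for
dense ones. We also find the optimal order for every other bias, except for
fewer than $\log d$ values just below $d-2$.

\Breaker{}'s strategy rests on an orientation with large out-degrees in which
every vertex leads quickly to a short directed cycle.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $b$ be a positive integer. In the $(1:b)$
\emph{component game} on $G$, \Maker{} and \Breaker{} alternately claim
unclaimed edges of $G$ until none is left. \Maker{} claims one edge per move,
and \Breaker{} claims $b$ edges, or all remaining edges if there are fewer.
Throughout this paper \Maker{} moves first. We write $s_b^*(G)$ for the largest
$s$ such that \Maker{} can guarantee a connected component with at least $s$
vertices in his graph. Extra edges never harm a player, so $s_b^*(G)$ is
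non-increasing in the \emph{bias} $b$.

Our boards are regular graphs. For $n>d\ge3$ with $nd$ even, let
\[
s_b^*(n,d)=\max\{s_b^*(G): G\text{ is a $d$-regular graph on $n$ vertices}\}.
\]

\subsection{Previous results}

The best understood board is the complete graph. Bednarska and
\L uczak~\cite{BL} found a phase transition around $b=n$. They showed that
$s^*_{n+t}(K_n)=(1-o(1))n/t$ for $\sqrt n\ll t\ll n$, whereas
$s^*_{n-t}(K_n)=t+O(\sqrt n)$ for $0\le t\le n/100$.

For general regular graphs, Hod and Naor~\cite{HN} located the transition at
$b=d-2$. For fixed $d$ they showed that $s^*_{d-3}(n,d)$ is linear in $n$, and
they proved the following upper bounds.

\begin{thm}[{\cite[Proposition~1 and Theorem~2]{HN}}]\label{thm:HN}
For every integer $k\ge1$ we have $s^*_{d-2+k}(n,d)\le2\lceil d/k\rceil$.
Moreover, $s^*_{d-2}(n,d)\le\alpha_d+\beta_d\log n$, where $\alpha_d$ and
$\beta_d$ depend only on $d$.
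\end{thm}

Their proof gives $\alpha_d=O(d^2)$ and $\beta_d=O(d/\log\log d)$, while their
lower bound at the critical bias is $\log_{d-1}n$. The two bounds have the same
order when $d$ is fixed. They drift apart as $d$ grows, and the upper bound is
trivial once $d\ge\sqrt n$. Hod and Naor also made a conjecture on orientations
which would improve the upper bound to $O(d^2+d\log n/\log d)$.

Later, Hod, Krivelevich, M\"uller, Naor and Wormald~\cite{HKMNW} studied the
game on the binomial random graph of constant average degree, where the
transition occurs when the $(b+2)$-core appears. We are not aware of an earlier
improvement of the bound on $s^*_{d-2}(n,d)$.

\subsection{Our results}

Define
\[
\sigma=\sigma(n,d)=\frac{d}{\log d}\,\log\left(1+\frac{\sqrt n\log d}{d}\right).
\]
Our main result determines the order of $s^*_{d-2}(n,d)$ in the whole range of
$n$ and $d$.

\begin{thm}\label{thm:main}
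There is an absolute constant $C$ such that, for all $n>d\ge3$ with $nd$ even,
\[
\sigma/16\le s^*_{d-2}(n,d)\le C\sigma .
\]
\end{thm}

In particular, for every fixed $\epsilon>0$,
\[
s^*_{d-2}(n,d)=\begin{cases}
\Theta(\sqrt n), & n\le d^2/\log^2d;\\
\Theta(d\log\log d/\log d), & n=d^2;\\
\Theta_\epsilon(d\log n/\log d), & n\ge d^{2+\epsilon}.
\end{cases}
\]
The middle line shows that the answer is not simply the minimum of the other
two expressions.

The same methods describe both sides of the critical bias.

\begin{thm}\label{thm:window}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] $s^*_{d-2+k}(n,d)=\Theta\left(\min\{\sigma,\,1+d/k\}\right)$.
\item[(b)] If $k\le d-3$, and either $k\ge\log d$ or $n\le d^2/\log^2d$, then
\[
s^*_{d-2-k}(n,d)=\Theta\left(\sqrt n+kn/d\right).
\]
\end{enumerate}
\end{thm}

\begin{rem*}
For $d\ge\sqrt n\log n$, Theorems~\ref{thm:main} and~\ref{thm:window} cover
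every bias, and the critical window has width $\Theta(d/\sqrt n)$. At the level
of orders of magnitude, this extends the phase transition of~\cite{BL} from
$d=n-1$ to all these degrees.
\end{rem*}

Call a set $A$ of vertices in a directed graph a \emph{trap} if every vertex of
$A$ has an out-neighbor in $A$. Our upper bounds use the following orientation.

\begin{lem}\label{lem:orientation}
Let $d\ge20$. Every $d$-regular graph on $n$ vertices has an orientation in
which every vertex has out-degree at least $d/5$ and belongs to a trap with at
most $9\log_dn$ vertices.
\end{lem}

Four ingredients are taken from~\cite{HN}: \Maker{}'s tree strategy, the count
of free edges around a component, the rule that \Breaker{} claims incoming
edges first, and the idea of orienting edges towards short cycles. The
difference is that the orientation in~\cite{HN} must keep \emph{all} directed
paths short, and we drop this requirement in favor of large out-degrees. Large
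out-degrees force every component with at least ten vertices to lose all its
free incoming edges. Two such components can never merge, so \Breaker{} can
steer each one into a small trap chosen for it alone.

\subsection{Notation}

Logarithms without a base are natural. Constants implicit in $O$, $\Omega$ and
$\Theta$ are absolute unless a subscript says otherwise. An edge is \emph{free}
if neither player has claimed it. A \emph{round} is a move of \Maker{} together
with the reply of \Breaker{}. A \emph{component} always means the vertex set of
a component of \Maker{}'s graph, isolated vertices included.

A vertex set $T$ is \emph{connected} if $G[T]$ is, and then its \emph{excess}
is $\ex(T)=|E(G[T])|-|T|+1$. In a directed graph, $N^+(v)$ is the set of
out-neighbors of $v$. We use the Chernoff bound
$\Pr[X\le\mu/2]\le e^{-\mu/8}$, where $X$ is a sum of independent indicator
variables and $\mu$ is its mean.

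With $x=\sigma\log d/d$, the definition of $\sigma$ reads
$\sqrt n/\sigma=(e^x-1)/x$. This ratio lies between $e^{x/2}$ and $e^x$, so
\begin{equation}\label{eq:sigma}
\sigma^2d^{\sigma/d}\le n\le\sigma^2d^{2\sigma/d}.
\end{equation}
In particular, $\sigma\le\sqrt n$.

\section{\Maker{}'s strategy}\label{sec:maker}

In the \emph{tree strategy} of~\cite{HN}, \Maker{} starts with $T=\{r\}$ for
some vertex $r$. In each move he claims a free edge leaving $T$ and adds its
other endpoint to $T$. This succeeds as long as the excess of $T$ is small.

\begin{prop}\label{prop:tree}
Let $G$ be $d$-regular and let $b=d-2+j\ge1$, where $j$ is an integer of any
sign. Suppose that every connected set $T$ with $r\in T$ and $|T|\le s$
satisfies $2\ex(T)<d-j(|T|-1)$. Then $s_b^*(G)>s$.
\end{prop}

\begin{proof}
Before \Maker{}'s $t$th move we have $|T|=t$, and \Breaker{} owns at most
$b(t-1)$ edges. Exactly $dt-2(t-1)-2\ex(T)$ edges of $G$ leave $T$. At least
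$d-j(t-1)-2\ex(T)$ of them are therefore free, and this number is positive
whenever $t\le s$.
\end{proof}

Suitable boards are provided by random lifts of $K_{d+1}$.

\begin{lem}\label{lem:lift}
Let $n>d\ge3$ with $nd$ even, and let $k\ge1$. For each of the following two
properties, there is a $d$-regular graph on $n$ vertices with a vertex $r$ such
that all connected sets $T\ni r$ have that property.
\begin{enumerate}
\item[(a)] If $|T|\le\sigma/16$, then $\ex(T)<d/4$.
\item[(b)] If $|T|\le\frac{kn}{270d}\,d^{-8/k}$, then $\ex(T)<k|T|/2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n<2(d+1)$, any $d$-regular graph will do. Indeed $\ex(T)<|T|^2/2$, and we
have $|T|^2\le n/256<d/2$ in~(a) and $|T|<k$ in~(b).

Otherwise let $N=\lfloor n/(d+1)\rfloor-1$, so that
$N\ge n/(3(d+1))\ge n/(4d)$. Take $d+1$ disjoint classes of $N$ vertices, and
join every two classes by an independent, uniformly random perfect matching.
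At least $d+1$ vertices remain, and $d$ times their number is even, so we may
put an arbitrary $d$-regular graph on them. Fix a vertex $r$ in one of the
classes.

One matching contains $i\le N$ prescribed edges with probability at most
$(N-i)!/N!\le(e/N)^i$. Hence any $\ell$ prescribed pairs of vertices from the
classes are all edges with probability at most $(e/N)^\ell$. There are at most
$(4dN)^{t-1}$ potential trees on $t$ vertices containing $r$, since there are
at most $4^{t-1}$ rooted shapes and at most $dN$ choices for each vertex given
its parent. A connected set of excess at least $j\ge1$ contains a spanning tree
and $j$ further edges. Thus the probability that some connected $T\ni r$ has
$|T|=t$ and $\ex(T)\ge j$ is at most
\begin{equation}\label{eq:moment}
(4dN)^{t-1}\left(\frac{et^2}{2j}\right)^{j}\left(\frac eN\right)^{t-1+j}
\le d^{4(t-1)}\left(\frac{15\,d\,t^2}{jn}\right)^{j},
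\end{equation}
where we used $4e\le d^3$ and $2e^2\le15$.

For~(a), take $j=\lceil d/4\rceil$. If $t\le\sigma/16$, then
by~\eqref{eq:sigma}
\[
\frac{15dt^2}{jn}\le\frac{60t^2}{n}\le\frac14\,d^{-\sigma/d}.
\]
So the sum of~\eqref{eq:moment} over $t\le\sigma/16$ is at most
$d^{\sigma/4}\cdot\frac14d^{-\sigma/4}<1$.

For~(b), take $j=\lceil kt/2\rceil$. In the given range of $t$,
\[
\frac{15dt^2}{jn}\le\frac{30dt}{kn}\le\frac19\,d^{-8/k}.
\]
So~\eqref{eq:moment} is at most $3^{-t}$, and the sum over $t$ is again less
than $1$.
\end{proof}

Proposition~\ref{prop:tree} and Lemma~\ref{lem:lift} immediately give
\begin{align}
s^*_{d-2}(n,d)&>\sigma/16,\label{eq:low0}\\
s^*_{d-2+k}(n,d)&>\min\{\sigma/16,\;1+d/(2k)\}&&\text{for }k\ge1,\label{eq:low+}\\
s^*_{d-2-k}(n,d)&>\frac{kn}{270d}\,d^{-8/k}&&\text{for }1\le k\le d-3.\label{eq:low-}
\end{align}

\section{\Breaker{}'s strategy}\label{sec:breaker}

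Fix a $d$-regular graph $G$ on $n$ vertices with $d\ge20$, and orient it as in
Lemma~\ref{lem:orientation}. A union of traps is a trap. Hence every vertex set
$X$ is contained in a trap $\langle X\rangle$ with
\begin{equation}\label{eq:closure}
|\langle X\rangle|\le9|X|\log_dn .
\end{equation}

\subsection{Strategies with lists}\label{sec:lists}

In this subsection the bias is $b=d-2-k$, where $0\le k\le d/10-1$. The
critical game is the case $k=0$.

\begin{defn*}
A \emph{dart} is an ordered pair $(u,v)$ such that $uv$ is an edge. Its
\emph{tail} is $u$ and its \emph{head} is $v$. It is \emph{forward} if the edge
is oriented from $u$ to $v$, and \emph{backward} otherwise.
\end{defn*}

For each component $S$, \Breaker{} keeps a \emph{list} $L(S)$ of darts with
tails in $S$. At the start of every round, the following will hold:
\begin{enumerate}
\item[(L1)] $|L(S)|=d+k(|S|-1)$;
\item[(L2)] if $uv$ is free, $u\in S$ and $v\notin S$, then $(u,v)\in L(S)$.
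\end{enumerate}
A list may also contain darts whose edges are already claimed or lie inside
$S$. Initially, the list of a vertex consists of its $d$ darts.

If \Maker{} claims an edge inside a component, \Breaker{} plays arbitrarily and
leaves the lists unchanged. Otherwise \Maker{} claims an edge $uv$ joining two
components $S_1$ and $S_2$ into a component $S$. We call such an edge a
\emph{link}. The links inside any component form a spanning tree of it. By (L1)
and (L2), the \emph{pool}
\[
\bigl(L(S_1)\cup L(S_2)\bigr)\setminus\{(u,v),(v,u)\}
\]
has exactly $d+k(|S|-1)+b$ darts. \Breaker{} discards $b$ of them, and the rest
form $L(S)$. He claims the edge of each discarded dart if it is free, and
completes his move arbitrarily. This preserves (L1) and (L2).

All our strategies obey one rule: \emph{a forward dart is discarded only when
no backward dart is left in the pool.} They differ only in which forward darts
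are kept.

\begin{defn*}
A component is \emph{open} if its list contains a backward dart, and
\emph{sealed} otherwise.
\end{defn*}

\begin{claim}\label{clm:open}
The following hold throughout the game.
\begin{enumerate}
\item[(a)] If $S$ is open, then $L(S)$ contains every forward dart with tail in
$S$ whose edge is not a link.
\item[(b)] If $S$ is open, then $|S|\le9$ and $L(S)$ contains at most $b$
backward darts.
\item[(c)] A sealed component can be joined only to an open one, and the result
is sealed.
\end{enumerate}
\end{claim}

\begin{proof}
We first show that (a) implies (b). By (a), the list $L(S)$ has at least
$|S|d/5-(|S|-1)$ forward darts. By (L1), its number of backward darts is at
most
\[
(d-k-1)-|S|\left(\frac d5-k-1\right)\le b+1-\frac{|S|d}{10}.
\]
This number is a positive integer. So it is at most $b$, and
$|S|d/10\le b<d$.

We now use induction on the number of rounds. Initially (a) is clear. When
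\Maker{} joins $S_1$ and $S_2$, one of the two darts of the new link is
backward, so by (L2) at least one of $S_1,S_2$ is open. If the other is sealed,
then by (b) the pool has at most $b$ backward darts. All of them are discarded,
which proves (c). Consequently, if the new component is open, then both $S_1$
and $S_2$ were open. Moreover, no forward dart was discarded, because a
backward one was kept. Thus (a) is preserved.
\end{proof}

By Claim~\ref{clm:open}, every sealed component has a simple history. It is
\emph{born} as a single vertex or as the union of two open components. From
then on it grows only by \emph{absorptions}. In an absorption, \Maker{} claims
the edge of a forward dart $(u,v)$ from its list, where $v$ lies in an open
component. We call $v$ the \emph{entry} of the absorption. The entries in one
history are distinct, and
\begin{equation}\label{eq:size}
\text{after $t$ absorptions the component has at most $18+9t$ vertices.}
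\end{equation}
At each absorption, \Breaker{} may form the new list from any forward darts of
the pool. This choice affects no other list. It therefore suffices to describe
how he treats one sealed component, and to bound its number of absorptions.

The next claim shows that an entry supplies the darts that \Breaker{} needs,
even if some of its outgoing edges are already links.

\begin{claim}\label{clm:supply}
Let $A$ be a trap. If the entry $v$ of an absorption has at least $r$
out-neighbors in $A$, then the absorbed component contributes to the pool at
least $r$ forward darts with heads in $A$.
\end{claim}

\begin{proof}
Let $S'$ be the absorbed component and let $W=\{v\}\cup(S'\cap A)$. As $A$ is a
trap, at least $r+|W|-1$ forward darts have their tail in $W$ and their head in
$A$. By Claim~\ref{clm:open}(a), such a dart is missing from $L(S')$ only if
its edge is a link inside $S'$, and then both its ends lie in $W$. There are at
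most $|W|-1$ such links. The remaining darts all enter the pool, since the one
dart of $L(S')$ which does not is backward.
\end{proof}

\subsection{Playing on sparse graphs and on dense graphs}

On sparse graphs, \Breaker{} simply follows the traps of
Lemma~\ref{lem:orientation}.

\begin{prop}\label{prop:sparse}
If $d\ge20$, then $s^*_{d-2}(n,d)\le18+81\,d\log_dn$.
\end{prop}

\begin{proof}
Here $k=0$, so all lists have $d$ darts. When a sealed component is born, let
$X$ be the set of heads of the darts in its list, and let $A=\langle X\rangle$.
\Breaker{} ensures that all darts in its list have heads in $A$. This is
possible because an absorption uses up one dart, and its entry lies in the trap
$A$, so Claim~\ref{clm:supply} provides a replacement. Thus there are at most
$|A|\le9d\log_dn$ absorptions, and~\eqref{eq:size} completes the proof.
\end{proof}

On dense graphs it is better to use a single trap into which every vertex sends
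many edges. The following lemma is proved in Section~\ref{sec:traps}.

\begin{lem}\label{lem:dominating}
Let $q$ be an integer with $\log d\le q\le d/80$. There is a set $A$ with
$|A|\le81qn/d$ such that every vertex has at least $q$ out-neighbors in $A$.
\end{lem}

\begin{prop}\label{prop:dense}
For all $d\ge3$ and $0\le k\le d-3$,
\[
s^*_{d-2-k}(n,d)=O\left(\sqrt n+(k+\log d)\,n/d\right).
\]
\end{prop}

\begin{proof}
Let $q=\lceil\max\{18k+2,\ \log d,\ d/\sqrt n\}\rceil$. It suffices to prove
the bound $O(qn/d+d/q)$. If $q>d/80$, the trivial bound $n$ is enough.
Otherwise $d\ge160$ and $k\le d/10-1$, so Subsection~\ref{sec:lists} applies.
Take $A$ from Lemma~\ref{lem:dominating}; it is a trap. At each absorption,
\Breaker{} keeps as many darts with heads in $A$ as he can.

Call a dart \emph{stray} if its head is outside $A$. At birth, the list has at
most $d+17k\le3d$ stray darts. An absorption lengthens the list by at most $9k$
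and uses up one dart. By Claim~\ref{clm:supply}, it also supplies at least $q$
darts which are not stray. So the number of stray darts either drops by at
least $q-1-9k\ge q/2$, or is zero afterwards. After $\lceil6d/q\rceil$
absorptions it is zero for good, and all later entries lie in $A$. Hence there
are at most $\lceil6d/q\rceil+|A|$ absorptions.
\end{proof}

\subsection{Playing in the intermediate range}

When $n$ is close to $d^2$, neither of these strategies is good enough. In this
subsection we assume that
\begin{equation}\label{eq:range}
d\ge d_0\qquad\text{and}\qquad d/\log d\le\sigma\le d/16,
\end{equation}
where $d_0\ge20$ is a sufficiently large absolute constant. Put
$q=\lfloor d/(16\sigma)\rfloor$. Then, using~\eqref{eq:sigma},
\begin{equation}\label{eq:q}
1\le q\le\log d,\qquad d/q\le32\sigma,\qquad n\le d^3 .
\end{equation}
For a vertex set $X$, let
\[
\Gamma(X)=X\cup\{v:|N^+(v)\cap X|\ge q\}.
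\]
The operator $\Gamma$ is monotone, and it maps traps to traps.

\Breaker{} would like to have a set $R$ of size $O(\sigma)$ such that
$\Gamma(\Gamma(R))$ contains every vertex. Such a set need not exist, for
instance in a disjoint union of cliques. The next lemma, also proved in
Section~\ref{sec:traps}, says that the vertices missed by a suitable $R$ can be
handled locally.

\begin{lem}\label{lem:seed}
Assume~\eqref{eq:range}. There is a set $R$ with $|R|\le6\sigma$ such that
every vertex $v$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $v$ has at least $q$ out-neighbors in $\Gamma(R)$;
\item[(ii)] there is a set $R_v$ with $|R_v|\le2\sqrt d$ and
$N^+(v)\subseteq\Gamma(R_v)$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:middle}
Assume~\eqref{eq:range}. Then $s^*_{d-2}(n,d)=O(\sigma)$.
\end{prop}

\begin{proof}
Again all lists have $d$ darts. For each sealed component, \Breaker{} maintains
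a trap $A$ of its own, which equals $\langle R\rangle$ at birth. We divide
absorptions into four types, according to the position of the entry $v$
relative to the current $A$:
\begin{enumerate}
\item $v\in A$;
\item $v\in\Gamma(A)\setminus A$;
\item $v\notin\Gamma(A)$, and $v$ satisfies (i);
\item $v\notin\Gamma(A)$, and $v$ does not satisfy (i).
\end{enumerate}
At an absorption of type~4, \Breaker{} first replaces $A$ by
$A\cup\langle R_v\rangle$. In all cases he then forms the new list from forward
darts, preferring heads in $A$, and after them heads in $\Gamma(A)$.

Let $a$ and $a'$ be the numbers of darts in the list with heads in $A$ and in
$\Gamma(A)$, respectively. After an absorption, each of these numbers is the
minimum of $d$ and the corresponding count of forward darts in the pool.
Neither number ever decreases. Indeed, the traps $A$ and $\Gamma(A)$ only grow,
and if the dart used by \Maker{} has its head in one of them, then
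Claim~\ref{clm:supply} provides a replacement with its head in the same trap.

At an absorption of type~2, the dart used by \Maker{} is not counted by $a$, so
$a<d$ beforehand. The entry has at least $q$ out-neighbors in $A$. By
Claim~\ref{clm:supply}, $a$ grows by at least $q$ or reaches $d$. Hence there
are at most $\lceil d/q\rceil$ absorptions of type~2.

At an absorption of type~3 or~4, the dart used by \Maker{} is not counted by
$a'$, so $a'<d$ beforehand. In type~3, the entry has at least $q$ out-neighbors
in $\Gamma(R)\subseteq\Gamma(A)$, so $a'$ grows by at least $q$ or reaches $d$.
In type~4, all out-neighbors of the entry lie in the enlarged $\Gamma(A)$, so
$a'$ grows by at least $d/5$ or reaches $d$. Hence there are at most
$\lceil d/q\rceil$ absorptions of type~3 and at most five of type~4.

In particular, $A$ is enlarged at most five times. By~\eqref{eq:closure}
and~\eqref{eq:q}, its final size is at most $27(6\sigma+10\sqrt d)$, and this
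bounds the number of absorptions of type~1. Since $d/q\le32\sigma$ and
$\sqrt d\le d/\log d\le\sigma$, there are $O(\sigma)$ absorptions in total. The
result follows from~\eqref{eq:size}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is~\eqref{eq:low0}. We turn to the upper bound.

If $d<d_0$, then $\sigma\ge\log(1+\sqrt n/d_0)\ge(\log n)/(2d_0)$, and
Theorem~\ref{thm:HN} gives $s^*_{d-2}(n,d)=O(\log n)=O(\sigma)$. So assume that
$d\ge d_0$.

If $\sigma>d/16$, then~\eqref{eq:sigma} and the inequality
$\log_d\sigma\le1+\sigma/d$ give
\[
d\log_dn\le2d\log_d\sigma+2\sigma\le2d+4\sigma\le36\sigma,
\]
and we apply Proposition~\ref{prop:sparse}.

If $\sigma<d/\log d$, then the definition of $\sigma$ gives
$\sqrt n\log d/d<e-1$, and~\eqref{eq:sigma} gives $\sqrt n\le e\sigma$.
Proposition~\ref{prop:dense} with $k=0$ now yields
$s^*_{d-2}(n,d)=O(\sqrt n)=O(\sigma)$.

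The remaining case is Proposition~\ref{prop:middle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
In (a), the lower bound is~\eqref{eq:low+}. The upper bound follows from
Theorem~\ref{thm:HN}, Theorem~\ref{thm:main} and monotonicity in the bias.

In (b), either hypothesis implies $n\log d/d\le\max\{\sqrt n,\,kn/d\}$, so the
upper bound follows from Proposition~\ref{prop:dense}. For the lower bound,
suppose first that $kn/d>\sqrt n$. Then $k\ge\log d$ under either hypothesis,
so $d^{-8/k}\ge e^{-8}$, and~\eqref{eq:low-} gives $\Omega(kn/d)$. Suppose next
that $kn/d\le\sqrt n$. Then $\sqrt n\log d\le d$ under either hypothesis, so
$\sigma\ge\sqrt n\log2$. Now~\eqref{eq:low0} and monotonicity give
$\Omega(\sqrt n)$.
\end{proof}

\section{Small traps in graph orientations}\label{sec:traps}

It remains to prove Lemmas~\ref{lem:orientation}, \ref{lem:dominating}
and~\ref{lem:seed}. For the first, we use half of the edges to obtain large
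out-degrees. On the other half we run a simplified form of the construction
in~\cite[Section~4]{HN}.

\begin{proof}[Proof of Lemma~\ref{lem:orientation}]
We first split $G$ into two edge-disjoint spanning subgraphs $G_1$ and $G_2$,
each of minimum degree at least $d/2-1$. If $d$ is even, assign the edges
alternately to $G_1$ and $G_2$ along an Euler circuit of each connected piece
of $G$. If $d$ is odd, do the same after adding an auxiliary vertex adjacent to
all others, starting the circuit at that vertex.

Every graph has an orientation in which the in-degree and out-degree of each
vertex differ by at most one. Orient $G_2$ in this way. All out-degrees are
then at least $d/4-1\ge d/5$.

Let $h=\lceil2\log_dn\rceil\le3\log_dn$. The minimum degree of $G_1$ is at
least $\sqrt d+1$, so more than $d^{h/2}\ge n$ non-backtracking walks of length
$h$ start at any given vertex $v$. Two of them end at the same vertex, and so
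their union is not a forest. Thus $G_1$ has a cycle of length at most $2h$, all
of whose vertices are within distance $h$ of $v$.

Choose a maximal family of vertex-disjoint cycles of length at most $2h$ in
$G_1$, and let $Z$ be the set of their vertices. By maximality, every vertex is
within distance $h$ of $Z$ in $G_1$. Orient each chosen cycle cyclically. For
each $v\notin Z$, orient one edge of $G_1$ from $v$ to a neighbor closer to
$Z$. No edge is chosen twice, and we orient the remaining edges arbitrarily.
Following the chosen edges from any vertex, we visit at most $h$ vertices
outside $Z$ and then go around one cycle. The visited vertices form a trap of
size at most $3h\le9\log_dn$.
\end{proof}

The second lemma is a standard alteration argument.

\begin{proof}[Proof of Lemma~\ref{lem:dominating}]
Select each vertex independently with probability $80q/d$. The expected number
of selected out-neighbors of any vertex is at least $16q$. So a given vertex
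has fewer than $q$ of them with probability at most $e^{-2q}\le d^{-2}$. Let
$A$ consist of the selected vertices, together with all out-neighbors of every
vertex for which this happens. Since $d/5\ge q$, every vertex has at least $q$
out-neighbors in $A$. The expected size of $A$ is at most
$80qn/d+n/d\le81qn/d$.
\end{proof}

The operator $\Gamma$ is one round of directed $q$-neighbor bootstrap
percolation. The proof of Lemma~\ref{lem:seed} uses a phenomenon familiar from
contagious sets in expanders~\cite{CFKR}: a very sparse random set can activate
a much larger one, which then activates nearly everything. We have no expansion
hypothesis, and alternative~(ii) accounts for the places where expansion fails.

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
For a vertex $v$, consider families of pairs $(w_i,B_i)$ in which the $w_i$ are
distinct out-neighbors of $v$, and the $B_i\subseteq N^+(w_i)$ are pairwise
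disjoint sets of size $\lceil d/10\rceil$. Call $v$ \emph{spread} if it has
such a family with at least $d^{1/4}$ members. We show that vertices which are
not spread satisfy~(ii), and then choose $R$ so that all spread vertices
satisfy~(i).

Suppose that $v$ is not spread. Take a maximal family and let $B=\bigcup B_i$,
so that $|B|\le d^{5/4}$. Every $w\in N^+(v)$ has at least $d/10$ out-neighbors
in $B$. This is clear if $w$ is one of the $w_i$. Otherwise, by maximality, $w$
has fewer than $d/10$ out-neighbors outside $B$, out of at least $d/5$ in all.

Form $R_v$ by selecting each vertex of $B$ independently with probability
$d^{-3/4}$. By Markov's inequality, $|R_v|\le2\sqrt d$ with probability at
least $1/2$. Each $w\in N^+(v)$ has in expectation at least $d^{1/4}/10\ge2q$
out-neighbors in $R_v$. So it lies outside $\Gamma(R_v)$ with probability at
most $\exp(-d^{1/4}/80)<1/(2d)$. By the union bound, some choice of $R_v$
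satisfies~(ii).

Now form $R$ by selecting each vertex of $G$ independently with probability
$p=3\sigma/n$. Let $\lambda=d^{2\sigma/d}$. By~\eqref{eq:range},
\eqref{eq:sigma} and the choice of $q$,
\[
\lambda\ge e^2,\qquad \sigma^2/n\ge1/\lambda,\qquad\lambda^q\le d^{1/8}.
\]
Let $v$ be spread, and fix a family $(w_i,B_i)$ which witnesses this. Split
each $B_i$ into $q$ parts of size at least $d/(20q)$. Since
\[
p\cdot\frac d{20q}\ge\frac{3\sigma}n\cdot\frac{16\sigma}{20}\ge\frac2\lambda,
\]
each part meets $R$ with probability at least $1-e^{-2/\lambda}\ge1/\lambda$.
Therefore
\[
\Pr\bigl[|R\cap B_i|\ge q\bigr]\ge\lambda^{-q}\ge d^{-1/8}.
\]
These events are independent because the $B_i$ are disjoint, and the $i$th of
them implies $w_i\in\Gamma(R)$. The expected number that occur is at least
$d^{1/8}\ge2q$. Hence $v$ fails~(i) with probability at most
$\exp(-d^{1/8}/8)$. This is less than $1/(2n)$, as $n\le d^3$ and $d\ge d_0$.

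Finally, $|R|\le6\sigma$ with probability at least $1/2$. So with positive
probability $|R|\le6\sigma$ and every spread vertex satisfies~(i).
\end{proof}

\section{Concluding remarks and open problems}

\paragraph{Biases just below the critical one.}
The only case not covered by Theorems~\ref{thm:main} and~\ref{thm:window} is
$b=d-2-k$ with $1\le k<\log d$ and $n>d^2/\log^2d$. There our bounds are
\[
\Omega\left(\sigma+\frac{kn}d\,d^{-8/k}\right)\le s^*_{d-2-k}(n,d)
\le O\left(\frac{n\log d}d\right),
\]
and they do not match in general. What is the correct power of $d$ in
$s^*_{d-3}(n,d)/n$ when $n$ is much larger than $d$?

\paragraph{The leading constant.}
We did not optimize the constants. It would be interesting to know whether
$s^*_{d-2}(n,d)/(d\log_dn)$ converges when both $d$ and $\log_dn$ tend to
infinity, and to what limit.

\paragraph{Two conjectures of Hod and Naor.}
Theorem~\ref{thm:main} implies the bound on the game that would follow from the
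orientation conjecture of~\cite{HN}, but it does not decide that conjecture.
Nor do we address their conjecture on the $(m:(d-2)m)$ game. For $m\ge2$,
\Maker{} may join two sealed components through a common out-neighbor in a
single move, so Claim~\ref{clm:open}(c) fails.

\end{document}
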